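# Inflation in the (±1) two-patch model from one trace computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaïm, Lobry, Sari and Strickler showed that migration between two sink habitats in opposite phase can make a population grow, and that the migration rate needed is exponentially small in the period. We prove their theorem in about a page, using a 2×2 matrix and one-variable calculus. The proof also gives an explicit lower bound on the period and an error term for the threshold. Two independent complements show that the migration rates producing growth form an interval, and reprove the inflation results for random environments.

## 1. The theorem

Let $0<\varepsilon<1$ and $m,T>0$. The periodic $(\pm1)$ model is

$$
x_1'=(u(t)-\varepsilon)x_1+m(x_2-x_1),\qquad
x_2'=(-u(t)-\varepsilon)x_2+m(x_1-x_2),
\tag{1}
$$

where $u$ has period $2T$, with $u=1$ on $[0,T)$ and $u=-1$ on $[T,2T)$. Without migration, each patch has growth rate $-\varepsilon$. *Inflation* means that the coupled system has a positive growth rate.

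Throughout, put

$$
\omega=\sqrt{1+m^2},\qquad a=m+\varepsilon,\qquad m_c=\frac{1-\varepsilon^2}{2\varepsilon}.
$$

Since $\omega^2-a^2=2\varepsilon(m_c-m)$, we have $\omega>a$ exactly when $m<m_c$.

The main result of [1] consists of its Propositions 2.4 and 2.6–2.10, and is summarized at the start of its Discussion. We state it as one theorem, with slightly sharper conclusions.

**Theorem 1.**

**(a) Growth rate.** For every solution of (1) with $x_1(0),x_2(0)>0$, and for $i=1,2$,

$$
\lim_{t\to\infty}\frac{\ln x_i(t)}{t}
=\Delta(m,T):=\frac1T\operatorname{arsinh}\Big(\frac m\omega\sinh\omega T\Big)-m-\varepsilon .
\tag{2}
$$

The period map of (1) has spectral radius $e^{2T\Delta}$.

**(b) Limits.** We have $-\varepsilon<\Delta<\omega-a$. For fixed $m$, $\Delta\to-\varepsilon$ as $T\to0$, and $\Delta\to\omega-a$ as $T\to\infty$. For fixed $T$, $\Delta\to-\varepsilon$ as $m\to0$ and as $m\to\infty$, so there is no inflation for small or large $m$.

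**(c) Threshold in the period.** If $m\ge m_c$, then $\Delta<0$ for all $T$. If $m<m_c$, there is a number $T^*(m)>2\varepsilon$ such that $\Delta$ has the sign of $T-T^*(m)$. In particular, if $T\le2\varepsilon$, then $\Delta<0$ for every $m$.

**(d) Threshold in the migration rate.** Let $m^*(T)=\inf\{m>0:\Delta(m,T)>0\}$. As $T\to\infty$ with $\varepsilon$ fixed,

$$
m^*(T)=e^{-(1-\varepsilon)T}\big(1+O(\eta_T)\big),
\qquad \eta_T=Te^{-(1-\varepsilon)T}+e^{-2\varepsilon T}.
$$

Formula (2) and the bounds and limits in (b) hold, with the same proof, for every real $\varepsilon$. Thus $\Delta$ is always positive when $\varepsilon=0$ and always negative when $\varepsilon\ge1$. These cases have no thresholds.

## 2. Previous results and what is new

**The original proof.** In [1], the system is transformed into a nonlinear switched equation for $V=\frac12\ln(x_1/x_2)$. The authors show that this equation has an attracting periodic orbit, compute the orbit's extreme values, and integrate along it (Appendices C–G). They obtain

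$$
\Delta=\frac1{2T}\ln\frac{m^2b^4+2b^2+m^2+m(b^2-1)\sqrt C}{2(1+m^2)b^2}-m-\varepsilon,
\tag{3}
$$

where $b=e^{\omega T}$ and $C=m^2b^4+2m^2b^2+4b^2+m^2$. They also recover (3) from the full period map by computer algebra. Their threshold is stated as $m^*\sim e^{-(1-\varepsilon)T}$, and their Appendix F derives it in the logarithmic sense $\ln m^*=-(1-\varepsilon)T+o(T)$.

**Results for more general systems.** Parts of Theorem 1 have analogues for more general models.

- Katriel [2] proves a threshold in the period for any number of patches with continuous growth rates. He uses the eigenvalue monotonicity theorem of Liu, Lou and Song [3].
- The limits in (b) are extended to piecewise continuous systems in [4], using averaging and Tikhonov's theorem.
- Lobry [5] proves exponential smallness of the migration threshold for a class of two-patch systems by slow–fast analysis.
- An elementary comparison argument in [6] gives the one-sided bound $m^*\le e^{-\alpha T}$, for some $\alpha>0$, on networks that contain a growing circuit.
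- Senge [7] reports the exponent of the threshold for seasonal networks. This determines $m^*$ up to a factor $e^{o(T)}$.

**Population genetics.** With mutation in place of migration, the equations are older. Summing over even and odd types in the periodic fitness model of Ishii, Matsuda and Ogita [8] gives (1), up to normalization, and they determine its growth rate. Exact growth rates and optimal switching rates are also studied in [9, 10]. I have not consulted the full texts of [8–10], and I claim no priority for the closed form (2). Reduction to half a period by symmetry is a classical device of Floquet theory.

**What is new.** The contribution is a short proof of all of Theorem 1. After a scalar rescaling, the period map is the square of a matrix of determinant $-1$, whose trace can be read off. Consequently $\Delta$ has the sign of

$$
F(m,T)=\ln\frac{m\sinh\omega T}{\omega\sinh aT},
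\tag{4}
$$

and each threshold follows from (4) in a few lines. The proof needs no nonlinear equation, singular perturbation theory, eigenvalue monotonicity theorem or computer algebra. It uses no result from the references.

Compared with [1], we also obtain the explicit bound $T^*>2\varepsilon$, the relative error in (d), unimodality in $m$ (Theorem 2), and explicit bounds for the random models (Theorem 3).

## 3. Proof of Theorem 1

Inequalities between vectors are componentwise.

**(a)** The vector $y=e^{at}x$ satisfies $y'=A_{u(t)}y$, where

$$
A_h=\begin{pmatrix}h&m\\ m&-h\end{pmatrix}.
$$

Since $A_{\pm1}^2=\omega^2I$,

$$
e^{tA_{\pm1}}=\cosh(\omega t)\,I+\frac{\sinh\omega t}{\omega}A_{\pm1}.
$$

These matrices have determinant $1$ because $\operatorname{tr}A_{\pm1}=0$. Their entries are positive for $t>0$ because $\omega>1$.

Let $J$ be the matrix that exchanges the two coordinates. Then $A_{-1}=JA_1J$, so the period map of $y$ is

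$$
e^{TA_{-1}}e^{TA_1}=N^2,\qquad N=Je^{TA_1}.
$$

We have $\det N=-1$. The trace of $N$ is the sum of the off-diagonal entries of $e^{TA_1}$. It therefore equals $2\sinh\theta$, where $\theta>0$ is defined by

$$
\sinh\theta=\frac m\omega\sinh\omega T.
\tag{5}
$$

Hence the eigenvalues of $N$ are $e^\theta$ and $-e^{-\theta}$. Since $\Delta=\theta/T-a$, the period map $e^{-2aT}N^2$ of $x$ has spectral radius $e^{2T\Delta}$.

The matrix $N$ has positive entries and $N_{11}=N_{22}$. So $v=(\sqrt{N_{12}},\sqrt{N_{21}})$ is a positive eigenvector, necessarily for the eigenvalue $e^\theta$. Let $w$ be the solution of $w'=A_uw$ with $w(0)=v$. Then $e^{-\theta t/T}w(t)$ is positive, continuous and $2T$-periodic.

Choose $c,c'>0$ with $cv\le y(0)\le c'v$. The propagators have nonnegative entries, so $cw(t)\le y(t)\le c'w(t)$ for all $t\ge0$. Thus $t^{-1}\ln y_i(t)\to\theta/T$, which is (2).

**(b)** Since $m<\omega$ and $\sinh(z)/z$ is strictly increasing for $z>0$, equation (5) gives

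$$
\sinh mT<\sinh\theta<\sinh\omega T.
$$

Thus $m<\theta/T<\omega$. This proves the bounds, and also the limit as $m\to\infty$, because $\omega-m\to0$. The other three limits follow directly from (5):

$$
\theta\to0\ \ (m\to0),\qquad
\theta\sim mT\ \ (T\to0),\qquad
\theta=\omega T+O(1)\ \ (T\to\infty).
$$

**(c)** The number $\Delta$ has the sign of $\sinh\theta-\sinh aT$. By (5), this is the sign of the function $F$ in (4).

If $m\ge m_c$, then $\Delta<\omega-a\le0$ by (b). Suppose $m<m_c$, so that $\omega>a$. Then $F\to\ln(m/a)<0$ as $T\to0$, and $F\to+\infty$ as $T\to\infty$.

For $z>0$, the function $z\coth z$ is strictly increasing, by concavity of $\tanh$. The function $z\coth z-z=2z/(e^{2z}-1)$ is strictly decreasing, by convexity of $\exp$. Comparing their values at $aT$ and $\omega T$ gives

$$
0<\partial_TF=\omega\coth\omega T-a\coth aT<\omega-a.
$$

So $F$ has a unique zero $T^*$, and has the sign of $T-T^*$. Integrating the upper bound from $0$ to $T^*$ gives the middle inequality in

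$$
\frac\varepsilon a<\ln\frac am<(\omega-a)T^*<\frac{T^*}{2a}.
$$

The first inequality is $\ln s>1-1/s$ for $s>1$. The last follows from $\omega^2-a^2<1$ and $\omega+a>2a$. Hence $T^*>2\varepsilon$.

**(d)** Write $m=\lambda e^{-(1-\varepsilon)T}$ with $0<\lambda\le2$. Then (4) becomes

$$
F=\ln\lambda+(\omega-1-m)T-\ln\omega+\ln\frac{1-e^{-2\omega T}}{1-e^{-2aT}}.
$$

Here $0\le\omega-1\le m\le2e^{-(1-\varepsilon)T}$ and $\omega,a\ge\varepsilon$. So for large $T$ we have $|F-\ln\lambda|\le K\eta_T$, with $K$ independent of $\lambda$ and $T$.

Thus $\Delta<0$ for $0<\lambda<e^{-K\eta_T}$, and $\Delta>0$ for $e^{K\eta_T}<\lambda\le2$. Since $\eta_T\to0$, this proves (d). ∎

**Agreement with the formulas of [1].** By (5),

$$
\sinh\theta=\frac{m(b^2-1)}{2\omega b},\qquad \cosh\theta=\frac{\sqrt C}{2\omega b}.
$$

Substituting these into $e^{2\theta}=1+2\sinh^2\theta+2\sinh\theta\cosh\theta$ turns (2) into (3).

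In [1], $\Delta$ is first defined as the mean of $m\cosh2V-a$ along the periodic orbit. That orbit is $V=\frac12\ln(w_1/w_2)$. Since $(\ln\sqrt{w_1w_2})'=m\cosh2V$, the mean is again $\theta/T-a$.

## 4. Complement: the inflation set is an interval

The next result shows that $m^*(T)$ is the only place where $\Delta$ passes from negative to positive values as $m$ increases.

**Theorem 2.** For each $T>0$, the function $m\mapsto\Delta(m,T)$ increases strictly to a unique maximum and then decreases strictly. Hence $\{m:\Delta>0\}$ is empty or is an interval $(m^*(T),m^{**}(T))$. Moreover, $m^{**}(T)\to m_c$ as $T\to\infty$.

*Proof.* Put $z=\omega T$, $\tau=\tanh z$ and $r=\sqrt{1-\tau^2/\omega^2}$. Equation (5) and its derivative in $m$ give

$$
\cosh\theta=r\cosh z,\qquad
\cosh\theta\;\partial_m\theta=T\cosh z\,\Big(1-\frac{1-\tau/z}{\omega^2}\Big).
$$

Using $1-r=\tau^2/(\omega^2(1+r))$, we obtain

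$$
\partial_m\Delta=\frac{\tau^2}{r\omega^2}\Big[\frac1{1+r}-G(z)\Big],
\qquad G(z)=\coth^2z-\frac{\coth z}{z}.
\tag{6}
$$

As $m$ increases, $z$ increases and $\tau/\omega=T\tanh(z)/z$ decreases, so $r$ increases.

The classical expansion $\coth z=1/z+\sum_{n\ge1}2z/(z^2+n^2\pi^2)$, together with $\coth^2z=1-(\coth z)'$, yields

$$
G(z)=1-\sum_{n\ge1}\frac{4n^2\pi^2}{(z^2+n^2\pi^2)^2}.
$$

So $G$ is strictly increasing, and the bracket in (6) is strictly decreasing in $m$.

By Theorem 1(b), $\Delta$ has an interior maximum. The bracket therefore changes sign exactly once, from positive to negative. The last assertion follows from Theorem 1(c). ∎

## 5. Complement: random environments

The paper [1] also proves inflation for two random versions of the model. Both have the form

$$
x_i'=(\sigma_i(t)-\varepsilon)x_i+m(x_{3-i}-x_i),\qquad i=1,2,
$$

where $\sigma=(\sigma_1,\sigma_2)\in\{\pm1\}^2$ is constant on seasons $[t_n,t_{n+1})$, with $t_0=0$.

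- **Random durations.** The season lengths are positive and i.i.d. with finite mean $T$, and $\sigma$ alternates between $(1,-1)$ and $(-1,1)$. Put $q=1$ and $g=0$.
- **Random signs.** Here $t_n=nT$, and the successive values of $\sigma$ are i.i.d. Put $q=\mathbb P(\sigma_1\ne\sigma_2)$ and $g=\frac12\mathbb E(\sigma_1+\sigma_2)$.

In both cases, define

$$
\kappa=\frac m{1+\omega}\in(0,1),\qquad
\Lambda_\infty=q(\omega-m)+g-\varepsilon,\qquad
\chi=q+g-\varepsilon.
$$

**Theorem 3.** There is a nonrandom number $\Lambda$ such that, almost surely, $t^{-1}\ln x_i(t)\to\Lambda$ for $i=1,2$ and every positive initial condition. It satisfies

$$
\Lambda_\infty-\frac{\ln(1/\kappa)}T\le\Lambda\le\Lambda_\infty.
\tag{7}
$$

*Proof.* Put

$$
h=\frac{\sigma_1-\sigma_2}2,\qquad
y(t)=\exp\Big(at-\frac12\int_0^t(\sigma_1+\sigma_2)\,ds\Big)x(t).
$$

Then $y'=A_{h(t)}y$, with $h(t)\in\{-1,0,1\}$. Let $n(t)$ count the changes of season up to time $t$, and let $W(t)=\int_0^t\sqrt{h^2+m^2}\,ds$. By the strong law of large numbers, almost surely

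$$
\frac{n(t)}t\to\frac1T,\qquad
\frac{W(t)}t\to q\omega+(1-q)m,\qquad
\frac1{2t}\int_0^t(\sigma_1+\sigma_2)\,ds\to g.
\tag{8}
$$

*Bounds.* The symmetric matrix $A_h$ has largest eigenvalue $\sqrt{h^2+m^2}$. Hence $y_i(t)\le c'e^{W(t)}$, where $c'$ is the Euclidean norm of $y(0)$.

The corresponding eigenvectors are

$$
v_1=(1,\kappa),\qquad v_0=(1,1),\qquad v_{-1}=(\kappa,1).
$$

They satisfy $v_h\ge\kappa v_{h'}$ for all $h,h'$. The propagators are nonnegative, so induction over the seasons gives

$$
y(t)\ge c\,\kappa^{n(t)}e^{W(t)}v_{h(t)},\qquad c=\min_i y_i(0).
$$

Together with (8), these two bounds prove (7) once the limit is known to exist.

*Existence.* The ratio $\rho=y_2/y_1$ satisfies $\rho'=m-2h\rho-m\rho^2$. The right side is positive for small $\rho$ and negative for large $\rho$, uniformly in $h$. So there is $\delta\in(0,1)$, depending only on $m$ and $y(0)$, such that

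$$
\delta\|y(t)\|\mathbf 1\le y(t)\le\|y(t)\|\mathbf 1\qquad(t\ge0).
\tag{9}
$$

Here $\|\cdot\|$ is the maximum norm and $\mathbf 1=(1,1)$. Since $\|A_h\|\le1+m$, the function $\ln\|y(t)\|$ is $(1+m)$-Lipschitz for every nonzero solution.

Fix an even $k\ge2$. Let $P_j$ be the propagator over the $j$-th block of $k$ seasons, and put $\xi_j=\ln\|P_j\mathbf 1\|$. The $\xi_j$ are i.i.d., and they are integrable by the Lipschitz bound. Applying $P_j$ to (9) gives

$$
\xi_j+\ln\delta\le\ln\|y(t_{jk})\|-\ln\|y(t_{(j-1)k})\|\le\xi_j.
$$

Sum over $j$ and apply the strong law. Since $t_{jk}/j\to kT$, the Lipschitz bound controls the times between block endpoints. Thus every limit point of $t^{-1}\ln\|y(t)\|$ as $t\to\infty$ lies within $|\ln\delta|/(kT)$ of the nonrandom number $c_k=\mathbb E\xi_1/(kT)$.

Almost surely, this holds for all even $k$ and all positive initial conditions at once. Letting $k\to\infty$ shows that $c_k$ converges and that its limit is the only limit point. Equations (9) and (8) transfer the convergence to each $x_i$. ∎

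Comparing Perron vectors at each switch is close in spirit to [6] and to the slow-switching expansions of [11]. Blocking is a standard technique for random matrix products; see [12].

**Consequences.** Note that $\chi-m\le\Lambda_\infty\le\chi$. The bounds (7) give the inflation results in Propositions 2.13 and 2.16 of [1]:

- For fixed $m$, $\Lambda\to\Lambda_\infty$ as $T\to\infty$.
- For random durations, there is inflation whenever $m<m_c$ and $T>\ln(1/\kappa)/(\omega-a)$, whatever the law of the durations.
- For random signs, $\chi<0$ implies $\Lambda<0$ for all $m$ and $T$. If $0<m<\chi$, there is inflation for all $T>\ln(1/\kappa)/(\chi-m)$.

They also show that exponentially small migration suffices in both random models. If $\chi>0$ and $m=3e^{-\chi T}$, then for all large $T$,

$$
\Lambda\ge\frac1T\ln\frac3{1+\omega}-m>0.
$$

The argument does not need the stationary laws of $V$ used in [1], and we do not rederive them. Nor do we treat the model variants in Section 3 of [1].
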